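\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\go}{G^{(0)}}
\newcommand{\one}{\mathbf{1}}
\let\phi\varphi

\begin{document}

\title[Irreducibility of Induced Representations]{A Short Proof of the
  Irreducibility Theorem for Induced Representations of Fell Bundle
  $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Ionescu and Williams proved that, for a Fell bundle over a groupoid,
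  an irreducible representation associated to the stability group of a
  primitive ideal $P$ induces to an irreducible representation,
  provided that it is homogeneous with kernel $P$ on the algebra over
  the unit space. We give a short proof consisting of two limit
  computations in the induced Hilbert space. It needs no reduction to
  groups, no direct integrals and no imprimitivity algebra. We also
  show by example that homogeneity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A description of the primitive ideals of a crossed product begins with
a supply of irreducible representations, and since Mackey the usual
source has been induction from stability groups. For a separable
dynamical system $(A,G,\alpha)$, the relevant groups are the
stabilizers $G_P$ of the primitive ideals of $A$. Building on work of
Sauvageot \cite{Sau}, Echterhoff and Williams showed that an
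irreducible representation of $A\rtimes_\alpha G_P$ induces to an
irreducible representation of $A\rtimes_\alpha G$ whenever its
restriction to $A$ is homogeneous with kernel $P$
\cite[Theorem~1.7]{EW}. Ionescu and Williams extended this to Fell
bundles over groupoids \cite[Theorem~4.1]{IW}, and hence to groupoid
crossed products and their twisted versions. The purpose of this note
is to give a short proof of their theorem, which appears below as
Theorem~\ref{thm-main}.

The proof in \cite{IW}, which is the only one we know, has two stages.
The first reduces the problem to groups. It combines induction in
stages with a separate irreducibility theorem for the isotropy groups
$G(u)$, proved as in \cite{IW09} by approximating sections over the
imprimitivity groupoid with control of the $I$-norm. The second stage
builds a Borel Hilbert bundle over $G/G_P$, identifies the
representations on its fibres, shows that Morita equivalence preserves
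homogeneity, and then applies Effros's ideal center decomposition and
the imprimitivity theorem.

We work instead on the groupoid itself, with the formula that defines
the induced inner product. Let $N$ be the von Neumann algebra generated
by the induced representation, and let $u$ be the unit over which $P$
lies. Functions on $G_u/G_P$ act on the induced space by
multiplication, and we take two limits.
\begin{enumerate}
\item An approximate identity for an ideal $I$ of $A$ converges to
  multiplication by the characteristic function of
  $\{xG_P: I\not\subset x\cdot P\}$ (Lemma~\ref{lem-ideal}). These sets
  separate points, so $N$ contains all multiplication operators.
\item An approximate delta function at the coset $G_P$, placed between
  two convolution operators, converges to a ``rank-one'' operator of
  the inducing module (Lemma~\ref{lem-delta}). So $N$ contains these
  operators too, and they act irreducibly.
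\end{enumerate}
The second limit is taken only on a dense subspace. This suffices
because the adjoints converge there as well, and it is the reason that
no uniform operator bounds are needed.

The plan of showing that $N$ contains the multiplication operators
comes from \cite{EW,IW} and goes back to Mackey. The use of the
projections attached to ideals is due to Glimm \cite{Gli} and Effros
\cite{Eff}, and that of rank-one operators to Rieffel \cite{Rie}.
Localizing at the identity coset is in the spirit of \O rsted's proof
of the imprimitivity theorem for groups \cite{Ors}. Our contribution is
to carry out the plan with the two limits above. We use no result of
\cite{EW} or \cite{IW}.

In Section~\ref{sec-subgroups} we recall the induced representation and
prove a criterion for its irreducibility. In
Section~\ref{sec-homogeneous} we verify the criterion for homogeneous
representations. Section~\ref{sec-examples}, which is not needed for
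the main theorem, recovers the theorem for $G(u)$ and shows that some
hypothesis such as homogeneity is necessary.

\subsubsection*{Assumptions}

Our standing hypotheses are those of \cite{IW}. The groupoid $G$ is
second countable, locally compact and Hausdorff, with Haar system
$\{\lambda^u\}$, and $\B$ is a saturated, separable, upper
semicontinuous Fell bundle over $G$ in the sense of \cite{MW}, with
fibres $B(x)$. We put $A=\Gamma_0(\go,\B)$, and abbreviate $a(r(x))b$
to $ab$ for $a\in A$ and $b\in B(x)$. For $u\in\go$ we write
$G_u=s^{-1}(u)$ and $G(u)=G_u\cap r^{-1}(u)$. The image $\lambda_u$ of
$\lambda^u$ under inversion has support $G_u$ and is invariant under
right translation by $G(u)$. The involution on sections is
$f^*(x)=f(x^{-1})^*$, even over a group. Ideals are closed and
two-sided, and representations are nondegenerate.

\section{Inducing from Subgroups of $G(u)$}
\label{sec-subgroups}

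Fix $u\in\go$ and a closed subgroup $H$ of $G(u)$. Since $H$ acts
freely and properly on $G_u$, the orbit space $Y=G_u/H$ is second
countable, locally compact and Hausdorff. The space of a representation
induced from $H$ carries a natural projection-valued measure $E$ on
$Y$, described below. In this section we prove the following criterion.

\begin{thm}\label{thm-criterion}
  Let $L$ be an irreducible representation of $C^*(H,\B)$, and let $N$
  be the von Neumann algebra generated by $\Ind_H^GL$. Suppose that
  there are Borel sets $U_1,U_2,\dots$ separating the points of $Y$
  such that every $E(U_i)$ belongs to $N$. Then $\Ind_H^GL$ is
  irreducible.
\end{thm}

\subsection{The Induced Representation}

Let $\nu$ be a left Haar measure on $H$ and $\Delta$ its modular
function. The representation $L$, acting on $\WW$, is the integrated
form of a strongly continuous $*$-representation $\pi$ of $\B|_H$
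\cite[Lemma~1.3]{KMQW}:
\[
  L(k)=\int_H\pi(k(h))\,\Delta(h)^{-1/2}\,d\nu(h)
  \qquad\text{for }k\in\Gamma_c(H,\B).
\]
We recall the definition of $\Pi=\Ind_H^GL$ from \cite[\S4.1]{SW}. The
space $X_0=\Gamma_c(G_u,\B)$ consists of the restrictions of sections
in $\Gamma_c(G,\B)$ \cite[Proposition~A.5]{MW}. For $\phi,\psi\in X_0$,
$k\in\Gamma_c(H,\B)$ and $f\in\Gamma_c(G,\B)$, put
\begin{align*}
  \langle\psi,\phi\rangle(h)
  &=\int_{G_u}\psi(y)^*\phi(yh)\,d\lambda_u(y),\\
  \phi\cdot k(x)&=\int_H\phi(xh)k(h^{-1})\,d\nu(h),\\
  f*\phi(x)&=\int_{G_u}f(xz^{-1})\phi(z)\,d\lambda_u(z).
\end{align*}
The induced space $\HH$ is the (nonzero) Hausdorff completion of
$X_0\odot\WW$ for the pre-inner product
$(\phi\otimes\xi\mid\psi\otimes\eta)
=(L(\langle\psi,\phi\rangle)\xi\mid\eta)$. Explicitly,
\begin{equation}\label{eq-ip}
  (\phi\otimes\xi\mid\psi\otimes\eta)
  =\int_H\int_{G_u}\bigl(\pi(\psi(y)^*\phi(yh))\xi\bigm|\eta\bigr)\,
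  \Delta(h)^{-1/2}\,d\lambda_u(y)\,d\nu(h),
\end{equation}
and the integrand is continuous with compact support. In $\HH$ we have
$(\phi\cdot k)\otimes\xi=\phi\otimes L(k)\xi$, and the induced
representation is given by $\Pi(f)(\phi\otimes\xi)=(f*\phi)\otimes\xi$.
We write $\HH_0$ for the span of the elementary tensors.

Both $A$ and $C_0(Y)$ act on $X_0$ by pointwise multiplication:
$(a\phi)(x)=a\phi(x)$ and $(m\phi)(x)=m(xH)\phi(x)$. Put
\[
  \rho(a)(\phi\otimes\xi)=a\phi\otimes\xi
  \quad\text{and}\quad
  M(m)(\phi\otimes\xi)=m\phi\otimes\xi.
\]
By \eqref{eq-ip}, $\rho(a^*)$ is a formal adjoint of $\rho(a)$. Writing
$\|a\|^21-a^*a=c^*c$ in the unitization of $A$, we see that $\rho(a)$
is well defined and bounded by $\|a\|$. The same argument applies to
$M$. Since $\rho(a)\Pi(f)=\Pi(af)$ and $\Pi$ is nondegenerate, every
operator commuting with $\Pi$ commutes with $\rho(a)$. Thus
\begin{equation}\label{eq-rho}
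  \rho(A)\subset N.
\end{equation}

Sections in $X_0$ have compact support, so $M$ is nondegenerate. We let
$E$ be its spectral measure, so that $M(m)=\int_Ym\,dE$. For each Borel
set $U\subset Y$,
\begin{multline}\label{eq-E}
  \bigl(E(U)(\phi\otimes\xi)\bigm|\psi\otimes\eta\bigr)\\
  =\int_H\int_{G_u}\one_U(yH)
  \bigl(\pi(\psi(y)^*\phi(yh))\xi\bigm|\eta\bigr)\,
  \Delta(h)^{-1/2}\,d\lambda_u(y)\,d\nu(h).
\end{multline}
Indeed, both sides are finite complex measures in $U$, and by
\eqref{eq-ip} they give the same integral to each $m\in C_0(Y)$.

\subsection{The Proof of Theorem~\ref{thm-criterion}}

The following lemma provides an approximate delta function at the coset
$H$.

\begin{lemma}\label{lem-delta}
  There are nonnegative functions $m_n\in C_c(Y)$ such that, for all
  $f\in\Gamma_c(G,\B)$, $\chi\in X_0$ and $\xi\in\WW$,
  \[
    \Pi(f)M(m_n)(\chi\otimes\xi)\to f|_{G_u}\otimes L(\chi|_H)\xi
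    \quad\text{in norm.}
  \]
\end{lemma}

\begin{proof}
  Choose nonnegative $w_n\in C_c(G_u)$ with $\int w_n\,d\lambda_u=1$
  and with supports shrinking to $u$. Put
  $m_n(zH)=\int_Hw_n(zh)\,d\nu(h)$. Let $\Phi$ be a continuous,
  compactly supported function from $G_u$ to a Banach space. By
  Fubini's theorem and the right invariance of $\lambda_u$,
  \begin{equation}\label{eq-delta}
    \begin{split}
      \int_{G_u}\Phi(z)m_n(zH)\,d\lambda_u(z)
      &=\int_{G_u}w_n(z)\int_H\Phi(zh^{-1})\,d\nu(h)\,d\lambda_u(z)\\
      &\to\int_H\Phi(h^{-1})\,d\nu(h),
    \end{split}
  \end{equation}
  because the inner integral is continuous in $z$.

  For fixed $x\in G_u$, the function $\Phi(z)=f(xz^{-1})\chi(z)$ takes
  its values in the single Banach space $B(x)$. Hence \eqref{eq-delta}
  says that the sections
  \[
    \delta_n=f*(m_n\chi)-f|_{G_u}\cdot\chi|_H
  \]
  tend to zero pointwise. They are supported in the compact set
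  $(\supp f)(\supp\chi)$. They are also uniformly bounded: if
  $\Phi_0\in C_c(G_u)$ dominates $\|\chi(\cdot)\|$, then
  \[
    \|f*(m_n\chi)\|_\infty
    \le\|f\|_\infty\int_{G_u}\Phi_0(z)m_n(zH)\,d\lambda_u(z),
  \]
  and the right-hand side converges by \eqref{eq-delta}. Dominated
  convergence in \eqref{eq-ip} now gives
  $\|\delta_n\otimes\xi\|\to0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
  The Borel sets $U$ with $E(U)\in N$ form a $\sigma$-algebra. In a
  standard Borel space, any countable family of Borel sets that
  separates points generates the Borel $\sigma$-algebra
  \cite[Theorem~3.3]{Mac}. Hence $M(C_c(Y))\subset N$. (See
  Remark~\ref{rem-lusin} for an elementary alternative.)

  For $\phi\in X_0$, define a bounded operator $V_\phi:\WW\to\HH$ by
  $V_\phi\xi=\phi\otimes\xi$. Its adjoint satisfies
  $V_\phi^*(\chi\otimes\xi)=L(\langle\phi,\chi\rangle)\xi$. We claim
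  that $V_\phi V_\psi^*\in N$ for all $\phi,\psi\in X_0$. Extend $\phi$
  and $\psi$ to sections $f$ and $g$ in $\Gamma_c(G,\B)$, and let
  \[
    S_n=\Pi(f)M(m_n)\Pi(g)^*\in N.
  \]
  For $\chi\in X_0$ and $h\in H$, the substitution $z=yh$ gives
  \[
    g^**\chi(h)=\int_{G_u}\psi(zh^{-1})^*\chi(z)\,d\lambda_u(z)
    =\langle\psi,\chi\rangle(h).
  \]
  So Lemma~\ref{lem-delta}, applied to $g^**\chi$, shows that
  $S_n\to V_\phi V_\psi^*$ pointwise on $\HH_0$. Interchanging $f$ and
  $g$, we also have $S_n^*\to V_\psi V_\phi^*$ pointwise on $\HH_0$.
  If $T\in N'$ and $\zeta,\zeta'\in\HH_0$, then
  \[
    (TV_\phi V_\psi^*\zeta\mid\zeta')
    =\lim_n(TS_n\zeta\mid\zeta')
    =\lim_n(T\zeta\mid S_n^*\zeta')
    =(V_\phi V_\psi^*T\zeta\mid\zeta').
  \]
  Thus $V_\phi V_\psi^*\in N''=N$, as claimed.

  Now let $\zeta\in\HH$ be nonzero. The ranges of the $V_\psi$ span a
  dense subspace, so $\eta=V_\psi^*\zeta$ is nonzero for some $\psi$.
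  By the claim, $N\zeta$ contains
  \[
    V_{\phi\cdot k}V_\psi^*\zeta=\phi\otimes L(k)\eta
  \]
  for all $\phi\in X_0$ and $k\in\Gamma_c(H,\B)$. Since $L$ is
  irreducible, the vectors $L(k)\eta$ are dense in $\WW$. Therefore
  every nonzero vector is cyclic for $N$, and $\Pi$ is irreducible.
\end{proof}

\begin{remark}\label{rem-lusin}
  The inclusion $M(C_c(Y))\subset N$ can be proved without \cite{Mac}.
  Fix $T\in N'$, $\zeta\in\HH$ and a real $m\in C_c(Y)$, and let
  $\mu=\|E(\cdot)\zeta\|^2+\|E(\cdot)T\zeta\|^2$. Lusin's theorem gives
  a compact set $K$, with $\mu(Y\setminus K)$ as small as we please, on
  which every $\one_{U_i}$ is continuous. By the Stone--Weierstrass
  theorem, $m$ is a uniform limit on $K$ of real polynomials in the
  $\one_{U_i}$. These take finitely many values, so they remain such
  polynomials when truncated at $\pm\|m\|_\infty$. Thus $m$ is a limit
  in $L^2(\mu)$ of functions whose $E$-integrals commute with $T$, and
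  $TM(m)\zeta=M(m)T\zeta$.
\end{remark}

\section{Inducing Homogeneous Representations}
\label{sec-homogeneous}

We first recall the action of $G$ on $\Prim A$ from \cite[\S2]{IW12}.
Each $P\in\Prim A$ is lifted from a primitive ideal of exactly one
fibre $B(u)$, and we denote that ideal by $P$ as well. For $x\in G_u$,
the Rieffel correspondence of $B(x)$ carries $P$ to a primitive ideal
$x\cdot P$ lying over $r(x)$, and this defines a continuous action. The
stability group $G_P$ is a closed subgroup of $G(u)$. If $I$ is an
ideal of $A$, with image $I(v)$ in $B(v)$, then the ideal of $B(u)$
corresponding to $I(r(x))$ is
\[
  I_x=\overline{\operatorname{span}}\,
  \{c_1^*ac_2: a\in I(r(x))\text{ and }c_1,c_2\in B(x)\}.
\]
Since the Rieffel correspondence is an order isomorphism,
$I\subset x\cdot P$ if and only if $I_x\subset P$.

A representation is \emph{homogeneous} if all its nonzero
subrepresentations have the same kernel. If $\pi$ is a representation
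of $\B|_{G_P}$, then $\pi|_A$ denotes the representation
$a\mapsto\pi(a(u))$.

\begin{thm}[{Ionescu--Williams \cite[Theorem~4.1]{IW}}]\label{thm-main}
  Let $\B$ be a saturated, separable Fell bundle over a locally compact
  groupoid $G$, let $A=\Gamma_0(\go,\B)$, and let $P\in\Prim A$. Let
  $L$ be an irreducible representation of $C^*(G_P,\B)$, the integrated
  form of $\pi$. If $\pi|_A$ is homogeneous with kernel $P$, then
  $\Ind_{G_P}^GL$ is an irreducible representation of $C^*(G,\B)$.
\end{thm}

We use the notation of Section~\ref{sec-subgroups} with $H=G_P$. For an
ideal $I$ of $A$, consider the open set
\[
  U_I=\{xH\in Y: I\not\subset x\cdot P\}.
\]
Homogeneity enters only through the next lemma.

\begin{lemma}\label{lem-ideal}
  Suppose that $\pi|_A$ is homogeneous with kernel $P$. If $(e_n)$ is a
  sequence of positive contractions forming an approximate identity for
  $I$, then $\rho(e_n)\to E(U_I)$ in the weak operator topology.
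\end{lemma}

\begin{proof}
  Let $y\in G_u$ and $h\in H$, and put $x=yh$. We claim that, for
  $b\in B(y)$ and $c\in B(x)$,
  \begin{equation}\label{eq-pointwise}
    \pi(b^*e_nc)\to\one_{U_I}(xH)\,\pi(b^*c)\quad\text{strongly.}
  \end{equation}

  If $xH\notin U_I$, then $I_x\subset P$. The element $d=b^*e_nc$
  satisfies $d^*d=c^*(e_nbb^*e_n)c\in I_x$, so $\pi(d)=0$ for every
  $n$.

  If $xH\in U_I$, then $I_x\not\subset P$. The orthogonal complement of
  $\pi(I_x)\WW$ carries a subrepresentation of $\pi|_{B(u)}$ that
  annihilates $I_x$, so it is zero by homogeneity. Hence the vectors
  $\pi(j)\xi$, where $j=c_1^*ac_2$ is one of the elements spanning
  $I_x$, span a dense subspace of $\WW$. Since $cc_1^*a\in I(r(x))$, we
  have
  \[
    e_ncj=e_n(cc_1^*a)c_2\to cj.
  \]
  Thus $\pi(b^*e_nc)\pi(j)\xi\to\pi(b^*c)\pi(j)\xi$. As
  $\|\pi(b^*e_nc)\|\le\|b\|\,\|c\|$, this proves \eqref{eq-pointwise}.

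  Now write out $(e_n\phi\otimes\xi\mid\psi\otimes\eta)$ using
  \eqref{eq-ip}, and apply \eqref{eq-pointwise} with $b=\psi(y)$ and
  $c=\phi(yh)$. By dominated convergence, the limit is the right-hand
  side of \eqref{eq-E} with $U=U_I$. Since $\|\rho(e_n)\|\le1$, the
  lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  As $A$ is separable, each ideal $I$ has a sequential approximate
  identity. So $E(U_I)\in N$ by \eqref{eq-rho} and
  Lemma~\ref{lem-ideal}. The map $xH\mapsto x\cdot P$ from $Y$ to
  $\Prim A$ is injective, for $x\cdot P=y\cdot P$ forces $r(x)=r(y)$
  and $y^{-1}x\in G_P$. The sets $U_I$ are the inverse images of the
  open subsets of $\Prim A$, which is a second countable $T_0$-space.
  Hence countably many of them separate the points of $Y$, and
  Theorem~\ref{thm-criterion} applies.
\end{proof}

\section{Examples}
\label{sec-examples}

\subsection{Isotropy groups}

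Theorem~\ref{thm-criterion} also shows that every irreducible
representation of $C^*(G(u),\B)$ induces to an irreducible
representation, which is \cite[Theorem~2.1]{IW}. Take $H=G(u)$, so that
$xH\mapsto r(x)$ is a continuous injection of $Y$ into $\go$. Given an
open set $O\subset\go$, let $(e_n)$ be an approximate identity for the
ideal of sections in $A$ that vanish off $O$. Then
$e_nc\to\one_O(r(x))c$ for all $c\in B(x)$. Dominated convergence, as in
Lemma~\ref{lem-ideal}, gives $E(\{xH:r(x)\in O\})\in N$. It remains to
let $O$ run through a countable basis.

\subsection{Homogeneity cannot be omitted}

The conclusion of Theorem~\ref{thm-main}, for all $P$ and without the
assumption of homogeneity, is called strong-EHI in \cite{EW,IW}. The
following example, which we have not seen elsewhere, shows that it can
fail for an action of a discrete amenable group. We make no claim about
the weaker property EHI conjectured in \cite{EW}, which concerns only
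the kernel of the induced representation.

Let $D=\KK(\ell^2)+\C1$, let $\Omega=\Z\times\{0,1\}$, and let
$A=\bigotimes_{\Omega}D$. Let $G$ be the lamplighter group: the group
of permutations of $\Omega$ generated by the translations $\Z$ of the
first coordinate and the transposition $\tau$ of $(-1,0)$ and $(-1,1)$.
It acts on $A$ by automorphisms $\alpha_g$ that permute the factors.

For $F\subset\Omega$, let $A_F=\bigotimes_FD$. Let $q_F:A\to A_F$ apply
the character $D\to D/\KK(\ell^2)=\C$ to each factor outside $F$. The
infinite tensor product of the identity representations of $D$, taken
along a fixed unit vector, is a faithful irreducible representation of
$A_F$. Composing it with $q_F$ gives an irreducible representation
$\sigma_F$ of $A$ with kernel $P_F=\ker q_F$. We have
$g\cdot P_F=P_{gF}$. Moreover $P_F$ determines $F$, since it contains
the copy of $\KK(\ell^2)$ at $t\in\Omega$ exactly when $t\notin F$.

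Take $F=\Z\times\{0\}$, $F_+=\{0,1,2,\dots\}\times\{0\}$ and $P=P_F$.
Then $G_P=\Z$. Let $L$ be the representation of $A\rtimes_\alpha\Z$
induced from $\sigma=\sigma_{F_+}$. The stabilizer of $P_{F_+}$ in $\Z$
is trivial, so $L$ is irreducible by Theorem~\ref{thm-main}. The kernel
of $L|_A$ is $\bigcap_nP_{n+F_+}$. This ideal contains $P$. For finite
$Z\subset\Omega$, the two ideals have the same intersection with $A_Z$,
because $(n+F_+)\cap Z=F\cap Z$ for some $n$. Since the algebras $A_Z$
have dense union, the kernel of $L|_A$ is $P$.

By induction in stages for crossed products \cite[Theorem~5.9]{Wil},
$\Ind_{G_P}^GL$ is equivalent to the regular representation on
$\ell^2(G,\HH_\sigma)$. There $G$ acts by left translation and $A$ acts
by $(a\zeta)(g)=\sigma(\alpha_g^{-1}(a))\zeta(g)$. As $\tau$ only
interchanges two factors outside $F_+$, we have
$\sigma\circ\alpha_\tau=\sigma$. Therefore right translation by $\tau$
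is a nonscalar operator in the commutant, and $\Ind_{G_P}^GL$ is
reducible.

\begin{thebibliography}{99}

\bibitem{EW} S.~Echterhoff and D.~P. Williams, \emph{Inducing primitive
    ideals}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6113--6129.

\bibitem{Eff} E.~G. Effros, \emph{A decomposition theory for
    representations of $C^*$-algebras}, Trans. Amer. Math. Soc.
  \textbf{107} (1963), 83--106.

\bibitem{Gli} J.~Glimm, \emph{Families of induced representations},
  Pacific J. Math. \textbf{12} (1962), 885--911.

\bibitem{IW09} M.~Ionescu and D.~P. Williams, \emph{Irreducible
    representations of groupoid $C^*$-algebras}, Proc. Amer. Math. Soc.
  \textbf{137} (2009), 1323--1332.

\bibitem{IW12} M.~Ionescu and D.~P. Williams, \emph{Remarks on the
    ideal structure of Fell bundle $C^*$-algebras}, Houston J. Math.
  \textbf{38} (2012), 1241--1260.

\bibitem{IW} M.~Ionescu and D.~P. Williams, \emph{Irreducible induced
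    representations of Fell bundle $C^*$-algebras}, arXiv:1305.2843
  (2013).

\bibitem{KMQW} S.~Kaliszewski, P.~S. Muhly, J.~Quigg and D.~P.
  Williams, \emph{Coactions and Fell bundles}, New York J. Math.
  \textbf{16} (2010), 315--359.

\bibitem{Mac} G.~W. Mackey, \emph{Borel structure in groups and their
    duals}, Trans. Amer. Math. Soc. \textbf{85} (1957), 134--165.

\bibitem{MW} P.~S. Muhly and D.~P. Williams, \emph{Equivalence and
    disintegration theorems for Fell bundles and their $C^*$-algebras},
  Dissertationes Math. \textbf{456} (2008), 1--57.

\bibitem{Ors} B.~\O rsted, \emph{Induced representations and a new
    proof of the imprimitivity theorem}, J. Funct. Anal. \textbf{31}
  (1979), 355--359.

\bibitem{Rie} M.~A. Rieffel, \emph{Induced representations of
    $C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

\bibitem{Sau} J.-L. Sauvageot, \emph{Id\'eaux primitifs induits dans
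    les produits crois\'es}, J. Funct. Anal. \textbf{32} (1979),
  381--392.

\bibitem{SW} A.~Sims and D.~P. Williams, \emph{An equivalence theorem
    for reduced Fell bundle $C^*$-algebras}, New York J. Math.
  \textbf{19} (2013), 159--178.

\bibitem{Wil} D.~P. Williams, \emph{Crossed products of
    $C^*$-algebras}, Mathematical Surveys and Monographs, vol.~134,
  American Mathematical Society, Providence, RI, 2007.

\end{thebibliography}

\end{document}
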